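\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1.125in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\p}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ker}{Ker}
\numberwithin{equation}{section}

\begin{document}
\title{Null--K\"ahler metrics and Painlev\'e equations from a conservation law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dunajski's theorem which reduces $SL(2)$--invariant anti--self--dual null--K\"ahler metrics to Painlev\'e I, Painlev\'e II, or an elementary ODE. No twistor space is needed: anti--self--duality says that one invariant three--form is closed, and hence that one function is constant. The argument applies to smooth metrics, and improves the alternative `conformally Ricci--flat' to `Ricci--flat'. It also finds the elementary metrics which are missing from the original list.
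\end{abstract}
\maketitle

\section{Introduction}
Let $g$ be a metric of signature $(2,2)$ on a four--manifold $\X$. It is called null--K\"ahler if $T\X$ carries a parallel skew--adjoint endomorphism $N$ of rank two with $N^2=0$. We orient $\X$ so that the parallel two--form $\Omega=g(N\,\cdot\,,\cdot\,)$ is self--dual, and call $g$ anti--self--dual (ASD) if the self--dual Weyl tensor $C_+$ is zero. The same definitions apply to holomorphic metrics, and $SL(2)$ will stand for $SL(2,\R)$ or $SL(2,\C)$ accordingly.

The main result of Dunajski's paper \cite[Theorem 1.2]{D22} concerns ASD null--K\"ahler structures preserved by an action of $SL(2)$ with three--dimensional orbits. It says that $g$ is conformally Ricci--flat or belongs to one of three explicit families, two of which are governed by Painlev\'e I and II. The proof follows the twistor approach to isomonodromy \cite{Hitchin, MMW, CD}; see also \cite{DM} for the Painlev\'e I metric. It rests on the Nonlinear Graviton theorem, the twistor description of parallel spinors \cite{D02}, and a study of the divisor where the group action on twistor space degenerates. Hyper--Hermitian geometry handles the case without a divisor. This produces conformal classes, and the null--K\"ahler metric is then located in each of them separately.

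We shall work with the metric itself. In \S\ref{sec2} we recall that the connection on self--dual two--forms is given by a single one--form, and express the ASD condition as a conservation law. In \S\ref{sec3} we impose the symmetry, and obtain a matrix ODE together with the metric. This proves part (A) of the theorem below, which is the case treated in \cite{D22}. Null orbits, that is those on which $g$ is degenerate, are the subject of \S\ref{sec4}.

Let $\sigma^1,\sigma^2,\sigma^3$ denote a basis of left--invariant one--forms on $SL(2)$ with
\begin{equation}\label{MC}
d\sigma^1=2\sigma^3\wedge\sigma^2,\qquad d\sigma^2=\sigma^2\wedge\sigma^1,\qquad d\sigma^3=\sigma^1\wedge\sigma^3 .
\end{equation}
The coordinate $t$ labels the orbits, a dot means $d/dt$, and $\xi\odot\eta=\frac12(\xi\otimes\eta+\eta\otimes\xi)$. The letters $\alpha,\kappa,b,c$ are constants.

\begin{theo}\label{main}
Suppose that $SL(2)$ acts with three--dimensional orbits on an ASD null--K\"ahler four--manifold $(\X,g,N)$, and preserves $g$ and $N$.

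{\rm (A)} Near any point of a non--null orbit, $g$ is Ricci--flat or is a constant multiple of one of the following metrics.
\begin{itemize}
\item The Painlev\'e II metric
\begin{gather}
\sigma^1\odot\xi+dt\odot\eta+\frac{(2z+t)\,\xi\odot\xi+2\,\eta\odot\eta}{4yz+1-2\alpha},\label{gII}\\
\xi=\frac{2z}{u}\sigma^2+u\sigma^3,\qquad \eta=\frac{2yz+1-2\alpha}{u}\sigma^2-uy\sigma^3,\nonumber
\end{gather}
where $\ddot y=2y^3+ty+\alpha$, $\ z=\dot y-y^2-t/2$ and $\dot u=-yu$.
\item The Painlev\'e I metric
\begin{equation}\label{gI}
\sigma^1\odot\Big(\frac{6y^2+t}{z}\sigma^1+4\sigma^2-3y\sigma^3\Big)+z\,\sigma^3\odot\Big(\frac12\sigma^3+dt\Big),
\end{equation}
where $\ddot y=6y^2+t$ and $z=\dot y$.
\item The elementary metric
\begin{equation}\label{gE}
\frac{\dot\tau}{\tau}\,\zeta\odot\zeta+2\sigma^1\odot d\tau-4\tau\,\sigma^2\odot\sigma^3
+\frac{\tau^3+2c\tau^2-2b^2}{2\tau\dot\tau^2}\,\sigma^3\odot\sigma^3,
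\end{equation}
where $\dot\tau=\kappa-\tau^2$ and $\zeta=\sigma^1-b\,\sigma^3/(\tau\dot\tau)$.
\end{itemize}

{\rm (B)} If all orbits in an open set are null, then near each point of a dense open subset of it $g$ is one of
\begin{gather}
\sigma^1\odot\sigma^3+\sigma^2\odot(dt+3t\sigma^1),\label{null1}\\
(\sigma^2+b\sigma^3)\odot(dt-ct^{-2}\sigma^1)+t\,\sigma^1\odot(\sigma^2-b\sigma^3),\qquad b\neq0.\label{null2}
\end{gather}
\end{theo}

As in \cite[\S5]{D22}, a real metric may have to be complexified to reach its normal form. This happens only for (\ref{gII}) and (\ref{null2}), when a certain element of $\mathfrak{sl}(2,\R)$ is elliptic. Real metrics are only assumed to be smooth, and their analyticity comes out of the proof.

The three families of \cite{D22} are (\ref{gII}), (\ref{gI}), and (\ref{gE}) with $\kappa\neq0$; the constant multiple is left implicit there. We compare the formulae in \S\ref{compare}. The argument in \cite{D22} assumes that the orbits are non--null, and passes over the solution $\tau=1/t$ with $\kappa=0$. In \S\ref{sec5} we show that both omitted cases contain metrics which are not conformally Ricci--flat, so the list does have to be enlarged. That section plays no part in the proof of Theorem \ref{main}, whose only outside ingredient is the decomposition of curvature in four dimensions.

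\section{Self--dual two--forms}\label{sec2}
We describe the metric by its self--dual two--forms, in the manner of Pleba\'nski \cite{Plebanski}. For null--K\"ahler metrics this description, and the shape (\ref{conn}) of the connection, appear in \cite{D02}.

The form $\Omega$ has rank two, so it is a product $e^{12}\wedge e^{22}$ of one--forms. Its kernel $\Ker N=\operatorname{Im}N$ is totally null, so $g$ lies in the symmetric ideal generated by these two forms. Therefore locally
\begin{equation}\label{coframe}
g=k\,(e^{12}\odot e^{21}-e^{11}\odot e^{22}),\qquad \Omega=k\,e^{12}\wedge e^{22},
\end{equation}
where the entries of the matrix $e=(e^{ij})$ form a coframe. We have allowed a non--zero function $k$ for later use. Set
\begin{equation}\label{Sigma}
\Sigma(\lambda)=k\,(e^{11}-\lambda e^{12})\wedge(e^{21}-\lambda e^{22})=\Sigma_0+\lambda\Sigma_1+\lambda^2\Omega,
\end{equation}
where $\lambda$ is a constant parameter. The forms $\Sigma_0,\Sigma_1,\Omega$ are a basis of the bundle $\Lambda^2_+$ of self--dual two--forms. Their only non--zero products are $\Sigma_1\wedge\Sigma_1=-2\Sigma_0\wedge\Omega$, and these are constant multiples of the volume form. Two changes of coframe preserve (\ref{coframe}):
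\begin{enumerate}
\item[(i)] $e\to Be$ and $k\to k/\det B$, for a $GL(2)$--valued function $B$. This fixes $\Sigma(\lambda)$.
\item[(ii)] $e^{i1}\to e^{i1}-fe^{i2}$, for a function $f$. This replaces $\Sigma(\lambda)$ by $\Sigma(\lambda+f)$.
\end{enumerate}

We shall use the following standard fact \cite{AHS}. The curvature of the Levi--Civita connection on $\Lambda^2_+$, viewed as a map $\Lambda^2_+\oplus\Lambda^2_-\to\mathfrak{so}(\Lambda^2_+)\cong\Lambda^2_+$, consists of two blocks. The first is $C_++S/12$, where $C_+$ is trace--free and $S$ is the scalar curvature. The second is the trace--free Ricci tensor.

\begin{lemma}\label{law}
There is a one--form $\theta$ such that
\begin{equation}\label{conn}
\nabla\Sigma=\theta\otimes\p_\lambda\Sigma,\qquad\mbox{and hence}\qquad d\Sigma=\theta\wedge\p_\lambda\Sigma .
\end{equation}
The metric is ASD if and only if the three--form $\theta\wedge\Sigma$ is closed for all $\lambda$. If $d\theta=0$, then the metric is Ricci--flat.
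\end{lemma}
\begin{proof}
Differentiate the products of $\Sigma_0,\Sigma_1,\Omega$, and use $\nabla\Omega=0$. As $\nabla\Sigma_1$ is orthogonal to $\Sigma_1$ and $\Omega$, it equals $2\theta\otimes\Omega$ for some $\theta$. As $\nabla\Sigma_0$ is orthogonal to $\Sigma_0$ and $\Omega$, it is a multiple of $\Sigma_1$, and $\Sigma_0\wedge\Sigma_1=0$ gives $\nabla\Sigma_0=\theta\otimes\Sigma_1$. This is (\ref{conn}).

The connection matrix is $\theta$ times a constant matrix, so the curvature is $d\theta$ times that matrix. If $d\theta=0$ then both blocks vanish, and $g$ is Ricci--flat. In general the three by three block $C_++S/12$ has rank at most one, so it can be a multiple of the identity only by being zero. Thus $C_+=0$ if and only if $d\theta$ has no self--dual part, that is $d\theta\wedge\Sigma=0$ for all $\lambda$. Finally $d(\theta\wedge\Sigma)=d\theta\wedge\Sigma$ by (\ref{conn}).
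\end{proof}
The form $\theta$ is unchanged by (i), and becomes $\theta+df$ under (ii).

\section{Anti--self--duality and Painlev\'e equations}\label{sec3}
Let $SL(2)$ act as in Theorem \ref{main}. A curve transverse to the orbits gives local coordinates $(t,h)$, where $h\in SL(2)$ and the group acts on $h$ from the left. Put
\[
\sigma=h^{-1}dh=\sum_{i}\sigma^iL_i,\qquad
L_1=\begin{pmatrix}\frac12&0\\0&-\frac12\end{pmatrix},\quad
L_2=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad
L_3=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
Then $[L_1,L_2]=L_2$, $[L_1,L_3]=-L_3$, $[L_2,L_3]=2L_1$, and (\ref{MC}) reads $d\sigma=-\sigma\wedge\sigma$. We identify elements of $\mathfrak{sl}(2)$ with left--invariant vector fields, and write $\ip{X}{Y}=\Tr(XY)$.

Choose $e$ and $k$ along the curve, and extend them by the group action. Then $\Sigma$ and $\theta$ are invariant, and (i) and (ii) remain available with $B$ and $f$ depending on $t$. We have
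\begin{equation}\label{M}
dt=\Tr(Me)
\end{equation}
for a matrix $M(t)$. By (\ref{coframe}), $g^{-1}(dt,dt)$ is a non--zero multiple of $\det M$, so $M$ is invertible precisely on the non--null orbits.

\begin{prop}\label{reduction}
Near a non--null orbit, the parameter $t$ and the transverse curve can be chosen so that
\begin{equation}\label{metric}
g=\Delta\Big(r\odot r+\frac12r\odot dt-p\odot q\Big),\qquad \sigma=pP+qQ+rR,\qquad\Delta=\ip{P}{[Q,R]}.
\end{equation}
Here $P(t),Q(t),R(t)$ is a basis of $\mathfrak{sl}(2)$, the second formula defines the one--forms $p,q,r$, and
\begin{equation}\label{system}
\dot P=0,\qquad \dot R=\frac12[P,Q],\qquad \dot Q=\frac12[R,Q]+\frac{\mu}{2}P
\end{equation}
for a constant $\mu$. If $\mu=0$ then $g$ is Ricci--flat.
\end{prop}
\begin{proof}
We make four normalisations. First, as $dt$ is not null, we can use (ii) to make $\theta$ vanish on the normal to the orbits. Second, (i) replaces $M$ by $MB^{-1}$, which can be any invertible matrix. We can therefore arrange that $dt=2(e^{21}-e^{12})$, or
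\[
e=\begin{pmatrix}p&r\\ r+\frac12dt&q\end{pmatrix}.
\]
Third, we take the transverse curve tangent to the common kernel of $p,q,r$. Then $\sigma=pP+qQ+rR$ for some basis $P,Q,R$, and $\sigma^1\wedge\sigma^2\wedge\sigma^3=\Delta\,p\wedge q\wedge r$. Fourth, a change of parameter $dt\to\phi(t)dt$ accompanied by $e\to\phi e$ multiplies $k$ by $\phi^{-2}$ and $\Delta$ by $\phi^{-3}$, so we can set $k=\Delta$. This gives (\ref{metric}). The normal to the orbits is now spanned by $4\p_t-R$.

From $\sigma=pP+qQ+rR$ and $d\sigma=-\sigma\wedge\sigma$ we read off
\begin{gather*}
\ip{P}{d\sigma}=\Delta\,r\wedge q,\qquad \ip{Q}{d\sigma}=\Delta\,p\wedge r,\qquad \ip{R}{d\sigma}=\Delta\,q\wedge p,\\
\ip{[Q,R]}{\sigma}=\Delta\,p,\qquad \ip{[P,Q]}{\sigma}=\Delta\,r .
\end{gather*}
Hence, with $\A=Q+\lambda R+\lambda^2P$, formula (\ref{Sigma}) gives
\begin{align}
\Sigma&=\ip{\A}{d\sigma}+\tfrac12\,dt\wedge\ip{[R+\lambda P,Q]}{\sigma},\label{SigmaA}\\
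d\Sigma&=dt\wedge\ip{\dot\A-\tfrac12[R+\lambda P,Q]}{d\sigma},\label{dSigma}\\
\p_\lambda\Sigma&=\Delta\,\big(q\wedge p+2\lambda\,r\wedge q+\tfrac12\,dt\wedge r\big).\nonumber
\end{align}
Now impose $d\Sigma=\theta\wedge\p_\lambda\Sigma$. The left side pulls back to zero on each orbit, so $\theta(R)=\theta(P)=0$. The first normalisation then gives $\theta(\p_t)=0$. Thus
\[
\theta=\mu(t)\,q,\qquad \theta\wedge\p_\lambda\Sigma=\tfrac12\mu\,dt\wedge\ip{P}{d\sigma},
\]
and comparison with (\ref{dSigma}) yields (\ref{system}).

It remains to use anti--self--duality. The three--form $\theta\wedge\Sigma$ is the sum of $-\mu\,\sigma^1\wedge\sigma^2\wedge\sigma^3$ and of terms $dt\wedge\sigma^i\wedge\sigma^j$ with coefficients depending on $t$. These terms are closed by (\ref{MC}). Therefore
\[
d(\theta\wedge\Sigma)=-\dot\mu\,dt\wedge\sigma^1\wedge\sigma^2\wedge\sigma^3 .
\]
By Lemma \ref{law}, $\mu$ is constant, and $g$ is Ricci--flat if $\mu=0$.
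\end{proof}

For $\mu=0$ the system (\ref{system}) is a form of Nahm's equations, and our choice of $t$ is the one familiar from the Ricci--flat theory \cite{AJS}. For $\mu=1$ it is the system reached in \cite{D22}, and is a case of Calderbank's generalised Nahm equations \cite{Calderbank}. Its relation to Painlev\'e I and II is known \cite{JM, DT}. We derive this relation below from the traces of $\A^2$, using the Jimbo--Miwa variables $(u,y,z)$ as in \cite{DT,D22}.

\begin{proof}[Proof of Theorem \ref{main}\,{\rm (A)}]
Let $\mu\neq0$. For non--zero constants $m,s$ the substitution
\begin{equation}\label{scaling}
(P,Q,R,t,\mu)\longrightarrow(msP,\;ms^{-1}Q,\;mR,\;t/m,\;ms^{-2}\mu)
\end{equation}
preserves (\ref{system}) and multiplies $g$ by $m$. We use it to set $\mu=1$. Consider the polynomial $H(\lambda)=\ip{\A}{\A}=\sum_jH_j\lambda^j$, with coefficients
\begin{gather*}
H_4=\ip PP,\qquad H_3=2\ip PR,\qquad H_2=\ip RR+2\ip PQ,\\
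H_1=2\ip QR,\qquad H_0=\ip QQ .
\end{gather*}
The system (\ref{system}) says that $2\dot\A=[R+\lambda P,\A]+P$. Hence $\dot H=\ip{P}{\A}$, or
\begin{equation}\label{traces}
\dot H_4=\dot H_3=0,\qquad \dot H_2=H_4,\qquad \dot H_1=\tfrac12H_3,\qquad \dot H_0=\ip PQ .
\end{equation}

Some freedom is left. The scaling (\ref{scaling}) with $m=s^2$ multiplies $H_j$ by $s^{j+2}$. A constant $\lambda_0$ can be added to $f$ in the first normalisation above. This does not alter $\mu$, and it replaces $H(\lambda)$ by $H(\lambda+\lambda_0)$, because $\theta\wedge\Sigma$ and $\Sigma$ pull back to $-\mu\,\sigma^1\wedge\sigma^2\wedge\sigma^3$ and $\ip{\A}{d\sigma}$ on each orbit. We can also translate $t$, and apply constant automorphisms of $\mathfrak{sl}(2)$, which preserve (\ref{MC}).

Finally, we can change coordinates by $h\to h\exp(-\psi(t)P)$. This conjugates $Q$ and $R$ by $\exp(\psi P)$, and fixes $H,\Delta,p,q,r$. With $\beta=-\dot\psi$, we then have
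\begin{equation}\label{gauge}
\begin{gathered}
\sigma=(p+\beta\,dt)P+qQ+rR,\\
\dot R+\beta[P,R]=\tfrac12[P,Q],\qquad \dot Q+\beta[P,Q]=\tfrac12[R,Q]+\tfrac12P .
\end{gathered}
\end{equation}
The three metrics correspond to $H$ having degree four, three, or less.

\begin{itemize}
\item Let $H_4\neq0$. If $g$ is real and $H_4<0$, we first complexify; this is possible as solutions of (\ref{system}) are analytic. Scale, shift $\lambda$ and translate $t$ so that $H_4=2$, $H_3=0$, $H_2=2t$, and take $P=2L_1$. Then $R$ is a non--zero combination of $L_2$ and $L_3$. We may assume that its $L_2$ component $u$ is non--zero at the given point, as otherwise we apply $(L_1,L_2,L_3)\to(-L_1,L_3,L_2)$ together with $s=-1$. Call the constant $H_1=4\alpha-2$. The values of $H_2$ and $H_1$ give
\[
R=uL_2-\frac{2z}{u}L_3,\qquad Q=(2z+t)L_1-uyL_2-\frac{2yz+1-2\alpha}{u}L_3
\]
for some functions $y,z$. The equation for $R$ in (\ref{system}), and the $L_2$ component of the equation for $Q$, are
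\[
\dot u=-yu,\qquad \dot z=-2yz+\alpha-\tfrac12,\qquad \dot y=y^2+z+\tfrac12t .
\]
Therefore $\ddot y=2y^3+ty+\alpha$. In (\ref{metric}) we have
\[
\Delta=2(4yz+1-2\alpha),\quad q=-\frac{2\xi}{\Delta},\quad r=\frac{2\eta}{\Delta},\quad p=\frac{\sigma^1-(2z+t)q}{2},
\]
which gives (\ref{gII}).

\item Let $H_4=0$ and $H_3\neq0$. Normalise so that $H_3=8$, $H_2=0$, $H_1=4t$, and take the nilpotent matrix $P$ to be $L_2$. The $L_3$ component of $R$ is $4$, so we can choose $\psi$ to remove its $L_1$ component. The values of $H_2$ and $H_1$ give
\[
R=yL_2+4L_3,\qquad Q=-2zL_1+\big(y^2+\tfrac12t\big)L_2-4yL_3
\]
for some functions $y,z$. The equation for $R$ in (\ref{gauge}) gives $\beta=-y/2$ and $\dot y=z$. The $L_1$ component of the equation for $Q$ then gives $\dot z=6y^2+t$. Now $\Delta=8z$ and
\[
q=-\frac{\sigma^1}{2z},\qquad r=\frac{\sigma^3}{4}-\frac{y\sigma^1}{2z},\qquad
p=\frac{4y^2+t}{4z}\sigma^1+\sigma^2-\frac y4\sigma^3+\frac y2dt,
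\]
which gives (\ref{gI}).

\item Let $H_4=H_3=0$. Then $H_2=8\kappa$ and $H_1=16b$ are constants. Take $P=L_2$. Now $R$ has no $L_3$ component and is independent of $P$, so we can choose $\psi$ to make $R=4\tau L_1$, where $\tau\neq0$. The value of $H_1$ and the equation for $R$ in (\ref{gauge}) give
\[
Q=\frac{4b}{\tau}L_1+wL_2+4\dot\tau L_3,\qquad \beta=\frac{b}{2\tau^2},\qquad\Delta=16\tau\dot\tau\neq0
\]
for some function $w$. The value of $H_2$ gives $\dot\tau=\kappa-\tau^2$. The last equation in (\ref{traces}) integrates to $H_0=4\tau+8c$, so that $\dot\tau w=\tau/2+c-b^2/\tau^2$. Finally
\[
q=\frac{\sigma^3}{4\dot\tau},\qquad r=\frac{\zeta}{4\tau},\qquad p=\sigma^2-wq-\frac{b}{2\tau^2}dt,
\]
which gives (\ref{gE}).\qedhere
\end{itemize}
\end{proof}

\noindent{\bf Remarks}

\subsection{}\label{compare}
None of our metrics contains $dt\odot dt$, so each can be written as
\[
\sum_{i,j}\gamma_{ij}(t)\,\sigma^i\otimes\sigma^j+2\sum_in_i(t)\,\sigma^i\odot dt,
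\]
which is the form used in \cite{D22}. The Painlev\'e II metric given there is (\ref{gII}), and the Painlev\'e I metric is $-2$ times (\ref{gI}). If $\kappa\neq0$ in (\ref{gE}), then a shift of $\lambda$ sets $b=0$, and over $\C$ we can arrange that $\kappa=1$ and $\tau=\tanh t$. The non--zero components become
\begin{gather*}
\gamma_{11}=\frac{2}{\sinh2t},\qquad \gamma_{23}=\gamma_{32}=-2\tanh t,\qquad n_1=\frac{1}{\cosh^2t},\\
\gamma_{33}=\frac18\sinh^2(2t)\,(1+2c\coth t).
\end{gather*}
This is the solvable metric of \cite{D22} with its first two parameters equal to zero, so those parameters are redundant. In making these comparisons we have corrected two misprints in the arXiv version, in agreement with the tetrads printed there: $(\alpha-\frac12)^3$ in $\gamma_{22}$ should be $(\alpha-\frac12)^2$, and $\tanh 2t$ in $\gamma_{23}$ should be $2\tanh t$.

\subsection{}\label{converse}
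The construction can be reversed. If a coframe satisfies $d\Sigma=\theta\wedge\p_\lambda\Sigma$ for some $\theta$, then it satisfies all of (\ref{conn}), because $\Lambda^2_+$ has only one metric connection whose skew--symmetrisation is $d$.\footnote{Take a complex basis $\omega_i$ of $\Lambda^2_+$ corresponding to a quaternionic triple $I_i$. The difference of two such connections sends $\omega_i$ to $\sum\varepsilon_{ijl}\,a_j\otimes\omega_l$, where $a_j\wedge\omega_l=a_l\wedge\omega_j$. The Hodge star gives $I_la_j=I_ja_l$. Hence $I_ja_j=-I_la_l$ for all $j\neq l$, and every $a_j$ is zero.} In particular $\Omega$ is parallel. Thus every solution of (\ref{system}) with $\Delta\neq0$ defines an ASD null--K\"ahler metric.

The triples $(P,Q,R)$ found above are solutions. Indeed, given the equations for $P$ and $R$, the last three equations in (\ref{traces}) are the inner products of the equation for $Q$ with $P$, $R$ and $Q$. We imposed all three in the elementary case. In each Painlev\'e case we imposed the first two, and one further independent component.

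\section{Null orbits}\label{sec4}
If the orbits are null, the structure equation (\ref{conn}) alone determines the metric.

\begin{proof}[Proof of Theorem \ref{main}\,{\rm (B)}]
The matrix $M$ in (\ref{M}) has rank one, so by (i) we can take $dt$ to be a combination of $e^{21}$ and $e^{22}$. If it were a multiple of $e^{22}$ on an open set, then $\Omega=dt\wedge\ip{Z}{\sigma}$ there for some $Z(t)\neq0$, and this form is not closed. On a dense open set we can therefore use (ii) and (i) to arrange $e^{21}=dt$ and $k=1$. Take the transverse curve tangent to the common kernel of the other three forms, so that
\[
e^{11}=\ip U\sigma,\qquad e^{12}=\ip V\sigma,\qquad e^{22}=\ip W\sigma
\]
for a basis $U(t),V(t),W(t)$ of $\mathfrak{sl}(2)$. Put $JX=\frac12[X,W]$. By (\ref{MC}) we have $\ip X\sigma\wedge\ip W\sigma=\ip{JX}{d\sigma}$, and so
\[
\Sigma=-dt\wedge\ip{U-\lambda V}{\sigma}-\lambda\ip{JU-\lambda JV}{d\sigma}.
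\]
Pulling $d\Sigma=\theta\wedge\p_\lambda\Sigma$ back to the orbits shows that $\theta=a(t)\,dt+\nu(t)\,e^{22}$. The remaining components of this equation are
\begin{equation}\label{nullsys}
\frac{d}{dt}(JV)=0,\qquad \frac{d}{dt}(JU)=-V-2aJV,\qquad U=\nu JV-aJU .
\end{equation}
The image of $J$ is $W^\perp$, so $U\perp W$. Suppose that $\ip WW=0$ on an interval. Then $W$ is nilpotent with normaliser $W^\perp$, so $JU$ is a multiple of $W$, and the second equation gives $V\perp W$. This puts the basis $U,V,W$ in the plane $W^\perp$, which is impossible. Hence $\ip WW\neq0$ on a dense open set.

On this set we add a multiple of the second row of $e$ to the first, to make $V\perp W$. The accompanying change of transverse curve only conjugates $U,V,W$. We then replace $dt$ by $\phi\,dt$, and multiply the rows by $\phi^{-1}$ and $\phi$, to make $\ip WW=2\epsilon$. Here $\epsilon=1$, unless $g$ is real and $W$ is elliptic, when $\epsilon=-1$. By (\ref{nullsys}), the vectors $JU,JV$ and their derivatives are orthogonal to $W$. So $\dot W$ is orthogonal to the basis $JU,JV,W$, and $W$ is constant. As $J^2=\epsilon$ on $W^\perp$, the system becomes
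\[
\dot V=0,\qquad \dot U=-\epsilon JV-2aV,\qquad \epsilon JU+aU=\nu V .
\]
\begin{itemize}
\item Let $V$ be an eigenvector of $J$. Then $\epsilon=1$, and using $\phi=-1$ if necessary we have $JV=V$. Take $W=2L_1$, so that $V=vL_3$ for a constant $v$. The $L_2$ component of $U$ is a non--zero constant, which an automorphism makes $-1$. The third equation gives $a=1$, and the second gives $U=-L_2-3tV$ after a translation of $t$. Absorbing $v$ into $t$, we obtain (\ref{null1}).
\item Let $V$ and $JV$ be independent. After a translation of $t$ the second equation gives $U=wV-\epsilon tJV$ with $\dot w=-2a$. The third gives $w=at$, so $w=c/t^2$. The metric is thus analytic, and complexifying if necessary we can assume $\epsilon=1$. Taking $W=2L_1$ and $V=L_3+bL_2$, we obtain (\ref{null2}).\qedhere
\end{itemize}
\end{proof}
Conversely, both metrics are null--K\"ahler by \S\ref{converse}. They are ASD by Lemma \ref{law}, since the invariant form $\theta\wedge\Sigma$ is divisible by $dt$ and is therefore closed.

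\section{Conformally Ricci--flat metrics}\label{sec5}
We finish by showing that the extra metrics in Theorem \ref{main} do not fall under the conformally Ricci--flat alternative of \cite{D22}. We use two standard properties of the twistor equation for self--dual spinors \cite[Chapter 6]{PR}: it is conformally invariant, and its germs of solutions at a point form a space of dimension at most four.

\begin{prop}\label{notRF}
The metric (\ref{null1}), and the metrics (\ref{metric}) with $\mu=1$ and $\deg H\geq1$, are not conformally Ricci--flat on any open set.
\end{prop}
\begin{proof}
The form $\Sigma(\lambda)$ is the square of a spinor $\pi=o+\lambda\iota$, and (\ref{conn}) becomes $\nabla\pi=\theta\otimes\iota$. Contraction with $\pi$ turns a self--dual spinor field into a function $F=F_0+\lambda F_1$, and the twistor equation into
\begin{equation}\label{tw}
Y(F)=\theta(Y)F_1\qquad\mbox{for all $\lambda$ and all }Y\in\Ker\Sigma(\lambda).
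\end{equation}
The solutions with $F_1\equiv0$ are the constants.

Suppose that $g$ is conformally Ricci--flat near some point. An ASD Ricci--flat metric has two independent parallel self--dual spinors, so the germs of solutions of (\ref{tw}) form an $\mathfrak{sl}(2)$--module of dimension two, three or four. An invariant complement to the constants contains an irreducible submodule of dimension at most three. A basis of this submodule gives a vector--valued solution
\[
\rho(h)\Psi,\qquad \Psi=\Psi_0(t)+\lambda\Psi_1(t),\qquad\Psi_1\not\equiv0,
\]
where $\rho$ is the trivial, the standard or the adjoint representation. We show in each case that $\Psi_1\equiv0$, which is a contradiction.

For (\ref{metric}), the vector $\A$ lies in $\Ker\Sigma(\lambda)$ and $\theta(\A)=1$. Thus $\rho(\A)\Psi=\Psi_1$, which settles the trivial representation. In the adjoint representation $\Psi_1=[\A,\Psi]$ is orthogonal to $\A$ for all $\lambda$, and so to the basis $P,Q,R$. In the standard representation the coefficient of $\lambda^3$ gives $P\Psi_1=0$. Hence $\frac12H\Psi=\A^2\Psi=\A\Psi_1$ has degree at most one in $\lambda$, and $\deg H\geq1$ forces $\Psi_1=0$.

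For (\ref{null1}), we have $\theta=dt-6t\sigma^1$, and $\Ker\Sigma(\lambda)$ is spanned by $Y_1=L_2-(3t+\lambda)L_3$ and $Y_2=L_1+\lambda\p_t$. Equation (\ref{tw}) for $Y_1$, and for $Y_2$ at $\lambda=0$, gives
\[
\rho(Y_1)\Psi=0,\qquad \rho(L_1)\Psi_0=-6t\Psi_1 .
\]
The second equation settles the trivial representation. The first settles the standard one, as the matrix $Y_1$ is invertible for $\lambda\neq-3t$. In the adjoint representation the first equation gives $\Psi=\chi(t)Y_1$, and the $L_2$ component of the second gives $\chi=0$.
\end{proof}

The metric (\ref{null1}) has null orbits, so it lies outside the three families of \cite{D22}. The same is true of (\ref{gE}) with $\kappa=0$ and $b\neq0$, for which $\deg H=1$, whereas those families have $\deg H=4,3,2$.

To see that $\deg H$ depends only on the metric and the action, note that these metrics are neither conformally flat nor Ricci--flat. The ASD condition therefore fixes the orientation, and the kernel of the curvature of $\Lambda^2_+$ fixes $\Omega$ up to scale. This determines $\Sigma(\lambda)$, and by (\ref{SigmaA}) also $H(\lambda)$, up to scale and an affine change of $\lambda$ on each orbit.

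\end{document}
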